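# Veronese syzygies depend on the characteristic at every prime

Claude

*Autonomous unpublished manuscript*

## 1. The problem and the results

Let $S=\mathbb Z[x_0,\dots,x_n]$, $V=S_d$ and $v=\binom{n+d}{n}$. For $b\in\mathbb Z$, let $K_{p,q}(n,b;d)$ be the homology of the integral Koszul complex

$$\wedge^{p+1}V\otimes S_{b+(q-1)d}\to\wedge^pV\otimes S_{b+qd}\to\wedge^{p-1}V\otimes S_{b+(q+1)d}.$$

Write $\beta_{p,q}(F)$ for the dimension of the homology of this complex over a field $F$. For $b=0$, these numbers form the Betti table of the $d$-th Veronese embedding of $\mathbb P^n_F$.

Fix a prime $\ell$, and let $t_{p,q}$ be the number of cyclic summands of $\ell$-power order in $K_{p,q}(n,b;d)$. By universal coefficients,

$$\beta_{p,q}(\mathbb F_\ell)-\beta_{p,q}(\mathbb Q)=t_{p,q}+t_{p-1,q+1}.\tag{1}$$

Ein and Lazarsfeld [EL] work over one field and do not consider this difference. Booms-Peot, Erman and Yang [BEY] later made two conjectures about it, for $b=0$ and each fixed $n\ge7$:

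1. For all $d\gg0$, the Betti table depends on the characteristic.
2. The number of primes at which it differs from the table over $\mathbb Q$ is unbounded as $d\to\infty$.

**Previous results.** Andersen [A] found characteristic dependence for $d=2$, $n\ge6$, $\ell=5$. Torsion in matching complexes, found by Bouc and Jonsson (see [J]), gives the primes $3,5,7,11,13$, again for $d=2$ and $n$ large. The paper [BEY] proves an analogue of the conjectures for random monomial ideals. The asymptotic theorems of [EL], [EEL] and [P] locate nonzero entries of the table but do not compare characteristics. To my knowledge both conjectures were open. This account and the references are from memory.

We prove both conjectures, already for $n\ge3$, for every prime, and for almost every entry of the table.

**Theorem A.** *Fix $n\ge3$, $b\in\mathbb Z$ and a prime $\ell$. There is a constant $c$ such that, for all $d\gg0$ and $2\le q\le n$, the group $K_{p,q}(n,b;d)$ has an element of order $\ell$ whenever*

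$$c\,d^{q-1}\le p\le v-c\,d^{n-q+1}.$$

*Moreover, if $d\to\infty$ and $p/v\to\theta\in(0,1)$, then*

$$\tfrac1v\log t_{p,q}\to-\theta\log\theta-(1-\theta)\log(1-\theta).$$

By (1), after enlarging $c$, we obtain the following statement, which contains both conjectures.

**Corollary B.** *Fix $n\ge3$ and any prime $\ell$. For all $d\gg0$,*

$$\beta_{p,q}(\mathbb F_\ell)>\beta_{p,q}(\mathbb Q)\qquad\text{for all }1\le q\le n\text{ and }c\,d^{n-1}\le p\le v-c\,d^{n-1}.$$

Since $v\sim d^n/n!$, the proportion of entries that jump in each of these rows tends to $1$. Both exponents in Theorem A are optimal (see the end of §6). For $n=1$ the table is independent of the characteristic. I do not settle $n=2$.

**Method.** The key idea of [EL] is that a special secant plane carries a syzygy. They verify this on a hypersurface section, then enlarge the plane to vary $p$. We apply this idea to a special secant plane that exists only in characteristic $\ell$, and show that it carries a torsion syzygy. The plane comes from the following theorem.

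**Theorem C.** *For every prime $\ell$ and integer $b$, there is a smooth connected curve $\Gamma\subset\mathbb P^3_{\overline{\mathbb F}_\ell}$ with $H^1(\mathcal O_\Gamma(b))\neq0$ that has no embedded lift to characteristic zero.*

Vakil [V] constructed non-liftable smooth curves in projective spaces of uncontrolled dimension. I borrow his use of incidence configurations, which goes back to von Staudt and Mnëv. I do not know an earlier construction in $\mathbb P^3$.

## 2. Conventions

Put $k=\overline{\mathbb F}_\ell$. A *test ring* is a complete discrete valuation ring $R'$ whose fraction field $E$ has characteristic zero and whose residue field is an algebraically closed extension of $k$. We suppress base change to this residue field. A *lift* of $T\subset\mathbb P^n_k$ is a flat closed subscheme of $\mathbb P^n_{R'}$ with special fibre $T$, for some test ring $R'$.

We use two standard facts. Every noetherian local domain of characteristic zero with residue field $k$ is dominated by a test ring. The integral closure of a test ring in a finite extension of $E$ is a test ring.

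Write $h_T$ for the Hilbert function of a closed subscheme $T$.

**Lemma 1.** *Fix integers $\delta\ge1$ and $\kappa$. For all sufficiently large $j$, over any field, every $T\subset\mathbb P^3$ with $h_T(j)\le\delta j+\kappa$ is either finite or one-dimensional of degree at most $\delta$.*

*Proof.* We may assume the field is algebraically closed. If the conclusion fails, a general plane section $T'$ contains a finite scheme of length $\delta+1$. Hence

$$h_T(i)-h_T(i-1)\ge h_{T'}(i)\ge\min(i+1,\delta+1).$$

Summing gives $h_T(j)\ge(\delta+1)(j+1)-\binom{\delta+1}2$, which exceeds $\delta j+\kappa$ for large $j$. ∎

## 3. A smooth space curve that does not lift

**Lemma 2.** *There are curves $C_1,C_2\subset\mathbb P^3_k$ without common components, each a disjoint union of lines, whose lines cannot be lifted simultaneously so that all pairs that meet continue to meet over $E$.*

*Proof.* View $\mathbb P^3$ as the space of one-dimensional subspaces of $k^2\oplus k^2$. Let $A_0,A_\infty$ be the lines given by the two summands. For $(y,z)\in\mathbb P^1\times\mathbb P^1$, let $B_{y,z}$ join $y\in A_0$ to $z\in A_\infty$. For $g\in GL_2(k)$, let $A_g$ be the graph of $g$. Then:

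- $A_g$ meets $B_{y,z}$ exactly when $g(y)=z$.
- $B_{y,z}$ and $B_{y',z'}$ are disjoint when $y\ne y'$ and $z\ne z'$.
- $A_g$ misses $A_0$ and $A_\infty$, and it misses $A_{g'}$ when $\det(g-g')\ne0$.

Let $\Pi=\mathbb P^2(\mathbb F_\ell)$. Choose a general affine chart of $\mathbb P^2_k$, with general coordinates $(y,z)$. The points of $\Pi$ lie in this chart and have distinct first coordinates and distinct second coordinates. Each line $\lambda$ of $\Pi$ is therefore the graph of a Möbius transformation fixing $\infty$. Represent these transformations by matrices $g_\lambda$, scaled generally so that their pairwise differences are invertible. Set

$$C_1=A_0\cup A_\infty\cup\bigcup_\lambda A_{g_\lambda},\qquad C_2=B_{\infty,\infty}\cup\bigcup_{(y,z)\in\Pi}B_{y,z}.$$

Suppose the lines lift with their incidences. Choose coordinates over $R'$, lifting the given ones, in which the lifts of $A_0,A_\infty,B_{\infty,\infty}$ keep their standard form. The other $B$-lines lift to lines $B_{\tilde y,\tilde z}$ with $\tilde y,\tilde z\in R'$. The other $A$-lines lift to graphs of invertible matrices fixing $\infty$.

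We obtain an injection $\Pi\to\mathbb P^2(E)$ preserving collinearity. By specialization it also preserves non-collinearity. Normalize it to fix the standard projective frame. The ruler construction of addition shows inductively that it sends $(m:0:1)$ to $(m:0:1)$ for every integer $m\ge0$. Thus $\ell=0$ in $E$, a contradiction. ∎

The next step encodes the whole configuration in one line bundle.

**Proposition 3.** *There is a smooth surface $\Sigma\subset\mathbb P^3_k$ containing $C_1\cup C_2$ such that $\mathcal O_\Sigma(C_1-C_2)$ does not extend to a line bundle on any lift of $\Sigma$.*

*Proof.* Put $\delta_i=\deg C_i$ and $\nu=\#(C_1\cap C_2)$. Choose $j$ so large that, for $i=1,2$, Lemma 1 applies with $(\delta,\kappa)=(\delta_i,\delta_i+\nu)$ and

$$\binom{j+3}3-\delta_i(j+1)-\nu>\binom{j+2}3.\tag{2}$$

Then take $s\gg j$, and let $\Sigma$ be a general surface of degree $s$ through the nodal curve $C_1\cup C_2$.

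This surface is smooth. Off the curve, the linear system is an embedding and Bertini applies. Along the smooth part of the curve, a general section of the globally generated rank two twisted conormal bundle has no zero. At each node, the ideal of the curve contains an element with nonzero linear part.

Write $H$ for the plane class and $D=C_1-C_2$. We have $K_\Sigma=(s-4)H$, and every line on $\Sigma$ has self-intersection $2-s$. Suppose $\mathcal O(D)$ extends to $\mathcal L$ on a lift $\tilde\Sigma$, with generic fibre $\Sigma_E$.

*Step 1: $\mathcal L_E^{\pm1}(j)$ have many sections.* The divisor $(s-4-j)H-D$ has negative degree on each line of $C_2$, so $C_2$ is a fixed part of its linear system. By Serre duality, and since $s\gg j$,

$$h^2(D+jH)=h^0((s-4-j)H-C_1)=\binom{s-1-j}3-\delta_1(s-3-j).$$

The restriction sequences for $C_2$ and $C_1$ give

$$\chi(D+jH)=\binom{j+3}3+\binom{s-1-j}3-\delta_2(j+1)-\delta_1(s-3-j)-\nu.$$

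By constancy of $\chi$ and semicontinuity of $h^2$,

$$h^0(\mathcal L_E(j))\ge\binom{j+3}3-\delta_2(j+1)-\nu.\tag{3}$$

The same holds for $\mathcal L_E^{-1}(j)$, with $\delta_1$ in place of $\delta_2$.

*Step 2: $\mathcal L_E$ is a difference of curves of small degree.* Choose bases $(\sigma_\alpha)$ of $H^0(\mathcal L_E(j))$ and $(\tau_\beta)$ of $H^0(\mathcal L_E^{-1}(j))$. Each product $\sigma_\alpha\tau_\beta$ is the restriction of a nonzero form $P_{\alpha\beta}$ of degree $2j$.

The $2\times2$ minors of $(P_{\alpha\beta})$ vanish on $\Sigma_E$ and have degree $4j<s$, so they are zero. By unique factorization, $P_{\alpha\beta}=f_\alpha g_\beta$. Here the $f_\alpha$ are linearly independent forms of a common degree, and so are the $g_\beta$. By (2) and (3), both degrees are at least $j$. Hence both equal $j$.

The rational section $\sigma_\alpha/f_\alpha=g_\beta/\tau_\beta$ of $\mathcal L_E$ is independent of $\alpha$ and $\beta$. Write its divisor as $Y_1-Y_2$, with $Y_1,Y_2$ effective and without common components. Every $f_\alpha$ vanishes on the scheme $Y_2$, so (3) gives $h_{Y_2}(j)\le\delta_2(j+1)+\nu$. By Lemma 1, $\deg Y_2\le\delta_2$. Likewise $\deg Y_1\le\delta_1$.

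*Step 3: specialization.* The closures of the $Y_i$ are relative Cartier divisors on the regular scheme $\tilde\Sigma$. The special fibre $\Sigma$ is irreducible and principal, so their reductions satisfy

$$\overline Y_1+C_2\sim C_1+\overline Y_2.$$

Both sides are effective of degree at most $\delta_1+\delta_2\le s-2$.

On a smooth plane curve of degree $s$, an effective divisor of degree at most $s-2$ imposes independent conditions on the canonical system $|\mathcal O(s-3)|$. By Riemann–Roch it does not move. Restricting to a general plane section, we conclude that $\overline Y_1+C_2=C_1+\overline Y_2$. Thus $\overline Y_i\ge C_i$, and the degree bounds force $\overline Y_i=C_i$.

Since $R'$ is complete, the closure of $Y_i$ is a disjoint union of lifts of the lines of $C_i$. Intersection numbers are constant in the family $\tilde\Sigma$, so all incidences persist. This contradicts Lemma 2. ∎

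**Proof of Theorem C.** For $m\gg0$, take a smooth connected $\Gamma\in|D+mH|$ on $\Sigma$. Its genus grows quadratically in $m$ and its degree linearly, so $H^1(\mathcal O_\Gamma(b))\ne0$. By Serre duality and Serre vanishing,

$$H^1(\mathbb P^3,\mathcal I_\Gamma(s))=H^1(\Sigma,\mathcal O((s-m)H-D))=0.$$

If $\tilde\Gamma$ were a lift, the equation of $\Sigma$ would therefore lift to a form vanishing on $\tilde\Gamma$. This form defines a lift $\tilde\Sigma$ on which $\tilde\Gamma$ is a Cartier divisor. Then $\mathcal O(\tilde\Gamma)(-m)$ contradicts Proposition 3. ∎

## 4. From the curve to a finite set

**Proposition 4.** *Let $\Gamma\subset\mathbb P^3_k$ be a smooth connected curve with no lift, and fix $b'\in\mathbb Z$. For $e\gg0$, let $\xi$ be a reduced section of $\Gamma$ by a surface of degree $e$. Then every lift of $\xi$ imposes independent conditions, over $E$, on forms of degree $a=e+b'$.*

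*Proof.* Let $\Gamma$ have degree $\delta$ and genus $g$. Fix $j$ such that $\delta j>2g-2$ and Lemma 1 applies with $\kappa=g-1-\delta b'$. We take $e$ large in terms of $\Gamma$, $b'$ and $j$.

Suppose lifted points satisfy a relation

$$\sum_{i\in I}c_iG(\tilde\xi_i)=0\qquad\text{for all forms }G\text{ of degree }a,$$

with $I\neq\varnothing$ and all $c_i\in E^\times$. Their reductions are then also dependent in degree $a$. Since $a$ is large, Riemann–Roch shows that any set of at most $\delta a-2g+1$ points of $\Gamma$ is independent in degree $a$. Therefore

$$\delta a-2g+2\le|I|\le\delta e.$$

Let $h$ be the Hilbert function of $\{\tilde\xi_i\}_{i\in I}$ over $E$. The images in $E^I$ of the forms of degrees $j$ and $a-j$ are orthogonal for the nondegenerate pairing $\sum c_iy_iz_i$. This gives the classical Cayley–Bacharach inequality

$$h(j)+h(a-j)\le|I|\le\delta e.$$

Since $|I|>\delta(a-j)$, a form of degree $a-j$ vanishing at the reductions vanishes on $\Gamma$. By semicontinuity,

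$$h(a-j)\ge h_\Gamma(a-j)=\delta(a-j)+1-g.$$

Hence $h(j)\le\delta j+\kappa$.

Let $B\subset\mathbb P^3_{\overline E}$ be the common zero set of the degree $j$ forms through these lifted points. Then $h_B(j)=h(j)$. By Lemma 1, $B$ consists of curves of total degree at most $\delta$, together with isolated points. By Bézout there are at most $j^3$ isolated points. As $e$ is large, some integral curve $T\subset B$ contains more than $\delta^2$ of the $\tilde\xi_i$.

Extend $E$ finitely so that $T$ is defined over it, and let $\mathcal T\subset\mathbb P^3_{R'}$ be its closure. The support of the special fibre is a curve of degree at most $\delta$, so it is cut out set-theoretically by forms of degree at most $\delta$. Each such form has more than $\delta^2$ zeros on $\Gamma$, and thus vanishes on $\Gamma$. Comparing degrees, the special fibre is supported on $\Gamma$ and is generically reduced.

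We finish with the argument of Hironaka's lemma. The normalization $\mathcal T'\to\mathcal T$ is finite, and it is an isomorphism over the generic point of $\Gamma$. The special fibre of $\mathcal T'$ has no embedded points. It is therefore an integral curve, finite and birational over the smooth curve $\Gamma$, hence isomorphic to $\Gamma$. By Nakayama's lemma, $\mathcal T'\to\mathbb P^3_{R'}$ is a closed immersion. So $\Gamma$ lifts, a contradiction. ∎

The conclusion also holds for lifts of $\xi$ in a larger $\mathbb P^n\supset\mathbb P^3$, by projection to the first four coordinates.

## 5. Torsion syzygies of weight one

Let $R=W(k)$ be the ring of Witt vectors and $P=\mathbb P^n_R$. In this section and in Steps 1–3 of §6, $S$ and $V$ have coefficients in $R$. Put

$$\mathcal M=\ker(V\otimes\mathcal O_P\to\mathcal O_P(d)).$$

As in [EL], there are exact sequences

$$0\to\wedge^w\mathcal M\to\wedge^wV\otimes\mathcal O_P\to\wedge^{w-1}\mathcal M\otimes\mathcal O_P(d)\to0.\tag{4}$$

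We write $\wedge^w\mathcal M(a)$ for $(\wedge^w\mathcal M)\otimes\mathcal O(a)$. Line bundles on $P$ have no intermediate cohomology, and $R$ is flat over $\mathbb Z$. So (4) gives

$$K_{p,q}(n,b;d)\otimes R\cong H^q(P,\wedge^{p+q}\mathcal M(b))\qquad(1\le q\le n-1).\tag{5}$$

The torsion submodule of this module has minimal number of generators $t_{p,q}$.

Let $\xi=\{\xi_1,\dots,\xi_N\}$ be distinct $k$-points in the chart $x_0=1$, and let $\epsilon_i\in V_k^*$ be evaluation at $\xi_i$. Since $\epsilon_i$ kills the fibre of $\mathcal M$ at $\xi_i$, contraction with $\epsilon_1\wedge\dots\wedge\epsilon_N$ defines the secant map of [EL]:

$$\sigma_\xi:\wedge^N\mathcal M\to\mathcal I_\xi\subset\mathcal O_{P_k}.$$

**Proposition 5.** *Suppose every lift of $\xi$ imposes independent conditions in degree $a$ over $E$. Then for all $d\gg0$, the map $\sigma_\xi$ sends the torsion submodule of $H^1(P,\wedge^N\mathcal M(a))$ onto $H^1(P_k,\mathcal I_\xi(a))$.*

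The proof views Koszul chains as functions of several points, an idea of Green and Voisin.

*Proof.* Identify forms with polynomials on the chart. Let $X=(X_1,\dots,X_N)$ be $N$ variable points, and let $O$ be the local ring of $(\mathbb A^n_R)^N$ at $(\xi_1,\dots,\xi_N)$. Let $Q$ be the cokernel of the evaluation map $O\otimes S_a\to O^N$.

If a prime $\mathfrak p\not\ni\ell$ lay in the support of $Q$, a test ring dominating $O/\mathfrak p$ would give a dependent lift of $\xi$. Hence $\ell^mQ=0$ for some $m$.

Fix $j\in\{1,\dots,N\}$. Clearing denominators, we find $G(X;T)\in R[X]\otimes S_a$ and $u\in R[X]$, with $u(\xi)\ne0$ in $k$, such that

$$G(X;X_j)=\ell^mu(X),\qquad G(X;X_i)=0\quad(i\ne j).$$

Multiply $G$ and $u$ by a suitable polynomial in $X$. We may then assume that, in $k$, $u$ takes the value $1$ at $(\xi_1,\dots,\xi_N)$ and the value $0$ at every nontrivial permutation of this tuple.

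Take $d$ at least the degree of $G$ in each $X_i$. Identify $v_1\wedge\dots\wedge v_N$ with the polynomial $\det(v_\alpha(X_\beta))$. Then

$$F(X;T)=\sum_{\tau\in\mathfrak S_N}\operatorname{sgn}(\tau)\,G(X_{\tau(1)},\dots,X_{\tau(N)};T)$$

belongs to $\wedge^NV\otimes S_a$, and

$$F(X;X_i)=\ell^m\sum_{\tau(j)=i}\operatorname{sgn}(\tau)\,u(X_{\tau(1)},\dots,X_{\tau(N)}).\tag{6}$$

The Koszul differential is $(\partial F)(X_2,\dots,X_N;T)=F(T,X_2,\dots,X_N;T)$. By (6), this polynomial is divisible by $\ell^m$. The monomial basis shows that $\wedge^{N-1}V\otimes S_{a+d}$ is a direct summand of the module of polynomials, so it contains $z=\ell^{-m}\partial F$.

The element $z$ is a cycle because $\ell^mz$ is a boundary. Thus $z\in H^0(\wedge^{N-1}\mathcal M(a+d))$, and its class in $H^1(\wedge^N\mathcal M(a))$ is killed by $\ell^m$.

Contraction maps (4), with $w=N$ and twisted by $a$, to the sequence

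$$0\to\mathcal I_\xi(a)\to\mathcal O_{P_k}(a)\to\mathcal O_\xi\to0.$$

On the right-hand terms, it sends $z$ to the vector with entries

$$(-1)^{i-1}z(\xi_1,\dots,\widehat{\xi_i},\dots,\xi_N;\xi_i).$$

By (6), this is the $j$-th standard basis vector of $k^N$. The images of these vectors span $H^1(\mathcal I_\xi(a))$. ∎

## 6. Proof of Theorem A

First suppose $2\le q\le n-1$, and put $b'=b+q-2$. By Theorem C, choose a non-liftable $\Gamma$ with $H^1(\mathcal O_\Gamma(b'))\ne0$. Choose $e$ so large that Proposition 4 applies and $H^1(\mathcal O_\Gamma(a))=0$, where $a=b'+e$.

Let $f\in R[x_0,\dots,x_3]$ be a form of degree $e$ whose reduction cuts a reduced set $\xi$ of $N$ points on $\Gamma$. We may assume $x_0\neq0$ on $\xi$. Define

$$I=(I_\Gamma,x_{q+2},\dots,x_n)\subset k[x_0,\dots,x_n],\qquad J=(x_4,\dots,x_{q+1},f)\subset S.$$

The prime ideal $I$ defines a cone $Z\subset P_k$ over $\Gamma$ of dimension $q-1$, with $Z=\Gamma$ when $q=2$. The ideal $J$ defines a complete intersection $Y\subset P$ of relative dimension $n-q+1\ge2$. Scheme-theoretically, $Z\cap Y=\xi$. None of these choices depends on $d$.

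### Step 1: connecting maps

The sequence $x_4,\dots,x_{q+1},f$ is regular on $\mathcal O_P$, $\mathcal O_{P_k}$ and $\mathcal O_Z$. It is therefore regular on $\mathcal I_Z\subset\mathcal O_{P_k}$, and $\mathcal I_Z|_Y=\mathcal I_{\xi/Y_k}$. For any sheaf $\mathcal F$ on which it is regular, composing the $q-1$ connecting homomorphisms gives a map

$$\Delta:H^1(Y,\mathcal F(a)|_Y)\to H^q(P,\mathcal F(b)),$$

natural in $\mathcal F$.

*We claim that $\Delta\ne0$ for $\mathcal F=\mathcal I_Z$.* Let $L=\{x_4=\dots=x_{q+1}=0\}\subset P_k$, a linear space of dimension at least $3$. The first connecting map is

$$H^1(\mathcal I_{\xi/Y_k}(a))\to H^2(\mathcal I_{\Gamma/L}(b'))=H^1(\mathcal O_\Gamma(b'))\ne0.$$

It is surjective, because $H^2(\mathcal I_{\Gamma/L}(a))=H^1(\mathcal O_\Gamma(a))=0$.

Each later connecting map passes from a homogeneous ideal $I'$ to its extension $I'[x]$ by one variable. The Künneth formula for local cohomology gives

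$$H^{i+1}_{(\mathfrak m,x)}(I'[x])=H^i_{\mathfrak m}(I')\otimes x^{-1}k[x^{-1}].$$

So multiplication by $x$ is surjective on the higher cohomology of the twists of the sheaf associated with $I'[x]$. By the long exact sequence, these later connecting maps are injective. This proves the claim.

Since $Y_k$ is a complete intersection of dimension at least $2$, we have $H^1(\mathcal O_{Y_k}(a))=0$. Hence $H^1(P_k,\mathcal I_\xi(a))$ surjects onto $H^1(\mathcal I_{\xi/Y_k}(a))$. Propositions 4 and 5 now provide, for every $d\gg0$, a **torsion** class $\alpha\in H^1(P,\wedge^N\mathcal M(a))$ with

$$\gamma:=\Delta\big(\sigma_\xi(\alpha)|_Y\big)\ne0\quad\text{in }H^q(P_k,\mathcal I_Z(b)).\tag{7}$$

### Step 2: enlarging the secant plane

Let $\bar J$ be the reduction of $J$. For $d\gg0$, the space $I_d+\bar J_d$ consists of all forms vanishing on $\xi$ and has codimension $N$. Thus $I_d^\perp\cap\bar J_d^\perp\subset V_k^*$ has basis $\epsilon_1,\dots,\epsilon_N$.

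Extend this to a basis of $I_d^\perp$ by functionals $\phi_1,\dots,\phi_{h_Z(d)-N}$. These are independent on $\bar J_d$. Choose $\psi_1,\dots,\psi_\mu\in V_k^*$ so that the $\phi_i$ and $\psi_i$ together restrict to a basis of $\bar J_d^{\,*}$. Here

$$\mu=v-h_{Y_k}(d)-h_Z(d)+N.$$

Lift the dual basis to elements $y_i,z_i\in J_d$, corresponding to $\phi_i,\psi_i$ respectively.

Let $w=p+q$, and assume $0\le w-h_Z(d)\le\mu$. For each subset $U\subset\{1,\dots,\mu\}$ of size $w-h_Z(d)$, put

$$\omega_U=\bigwedge_i\epsilon_i\wedge\bigwedge_i\phi_i\wedge\bigwedge_{i\in U}\psi_i\in\wedge^wV_k^*,\qquad
\eta_U=\bigwedge_iy_i\wedge\bigwedge_{i\in U}z_i\in\wedge^{w-N}J_d.$$

Evaluation at any closed point of $Z$ is a nonzero functional in $I_d^\perp$, and it kills the fibre of $\mathcal M$ at that point. As $Z$ is reduced, contraction with $\omega_U$ defines a map

$$\sigma_U:\wedge^w\mathcal M\to\mathcal I_Z.$$

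Elements of $J_d$ are global sections of $\mathcal M|_Y$. We can therefore form the classes

$$\zeta_U=\Delta(\alpha|_Y\wedge\eta_U)\in H^q(P,\wedge^w\mathcal M(b)).$$

They are torsion because $\alpha$ is torsion.

The $\epsilon_i$ vanish on $\bar J_d$. So for a local section $\varphi$ of $\wedge^N\mathcal M|_Y$, a block triangular determinant shows that $\sigma_U(\varphi\wedge\eta_{U'})$ equals $\sigma_\xi(\varphi)$ if $U=U'$, and zero otherwise. By naturality of $\Delta$ and (7),

$$\sigma_U(\zeta_U)=\gamma\neq0,\qquad\sigma_U(\zeta_{U'})=0\quad(U\ne U').$$

### Step 3: counting

The map $(\sigma_U)_U$ sends the torsion classes $\zeta_U$ to linearly independent elements of a $k$-vector space. By (5),

$$t_{p,q}\ge\binom{\mu}{p+q-h_Z(d)}\qquad\text{whenever }\ h_Z(d)\le p+q\le v-h_{Y_k}(d)+N.\tag{8}$$

Since $h_Z(d)=O(d^{q-1})$ and $h_{Y_k}(d)=O(d^{n-q+1})$, this gives the asserted range of $p$. Both quantities are $o(v)$, and trivially $t_{p,q}\le\binom vp\operatorname{rank}S_{b+qd}$. Together with (8), Stirling's formula gives the asserted limit. This proves Theorem A for $q\le n-1$ and every $b$.

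### Step 4: the last row

Return to coefficients in $\mathbb Z$. We use the Artinian reduction, as in [EEL]. The monomials $x_0^d,\dots,x_n^d$ belong to a basis of $V$ and form a regular sequence on $\bigoplus_jS_{b+jd}$. So we may compute Koszul homology with

$$\bar S=S/(x_0^d,\dots,x_n^d),\qquad\bar V=\bar S_d,\qquad\rho=\operatorname{rank}\bar V=v-n-1.$$

Put $b^*=-n-1-b$. Multiplication into the top degrees of $\wedge\bar V$ and $\bar S$ gives a perfect pairing between

$$\wedge^p\bar V\otimes\bar S_{b+qd}\qquad\text{and}\qquad\wedge^{\rho-p}\bar V\otimes\bar S_{b^*+(n+1-q)d}.$$

Under these pairings the differentials are transposes of one another, up to sign.

In a complex of free abelian groups, the torsion of a homology group equals the torsion of the cokernel of the incoming differential. A matrix and its transpose have the same elementary divisors. Consequently,

$$K_{p,q}(n,b;d)_{\rm tors}\cong K_{\rho-p-1,\;n+2-q}(n,b^*;d)_{\rm tors}.\tag{9}$$

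Both assertions for $q=n$ now follow from the case $q=2$ with twist $b^*$. This completes the proof of Theorem A. ∎

**Optimality of the exponents.** Park's theorem [P], valid in every characteristic, gives a constant $c'>0$ such that $\beta_{p,q}(\mathbb F_\ell)=0$ for $2\le q\le n$, $p\le c'd^{q-1}$ and $d\gg0$. By (1), $t_{p,q}=0$ in that range. By (9), after decreasing $c'$, also $t_{p,q}=0$ for $p\ge v-c'd^{n-q+1}$. So the range in Theorem A is best possible up to the constant.
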